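\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newcommand\R{{\mathbf R}}
\newcommand\Z{{\mathbf Z}}
\newcommand\T{{\mathbf T}}
\renewcommand\P{{\mathbb P}}
\newcommand\Q{{\mathbb Q}}
\newcommand\E{{\mathbb E}}
\newcommand\Var{{\operatorname{Var}}}
\newcommand\CC{{\mathcal C}}
\newcommand\CD{{\mathcal D}}
\newcommand\CE{{\mathcal E}}
\newcommand\CV{{\mathcal V}}
\newcommand\CZ{{\mathcal Z}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\al{\alpha}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}

\begin{document}

\title[Nodal intersections on flat tori]{Optimal concentration of the number of nodal intersections of random eigenfunctions on flat tori}
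\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a random eigenfunction on the two dimensional flat torus, with eigenvalue $\la^2$ of multiplicity $N$ and independent subgaussian coefficients. We prove that the number of zeros of $F$ on a non-straight analytic curve deviates from its mean by $\eps\la$ with probability at most $2e^{-c\eps^2N}$, for every eigenvalue and every $\eps>0$. The exponent is optimal, and neither subgaussianity nor analyticity can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^2=\R^2/\Z^2$, and consider real solutions of $-\Delta F=\la^2F$ on $\T^2$ with $\la>0$. Then $\la^2=4\pi^2m$, where $m$ is a sum of two squares, and the frequencies of $F$ lie in
$$\CE=\{\mu\in\Z^2:|\mu|^2=m\}.$$
Put $N=\#\CE$ and $\hat\mu=\mu/|\mu|$. We study how often $F$ vanishes on a fixed curve $\CC$, parametrized by $\gamma:[0,1]\to\T^2$.

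\begin{condition}[Assumption on the curve]\label{cond:curve}
The map $\gamma$ is real analytic, $|\gamma'|\equiv1$, and $\CC$ is not a straight segment.
\end{condition}

The number of nodal intersections is
$$\CZ(F)=\#\{t\in[0,1]:F(\gamma(t))=0\}.$$
We set $\CZ(F)=0$ if $F\circ\gamma\equiv0$. This convention matters only when the coefficients below have atoms or $\la$ is small.

\subsection{Deterministic results}
We will use the following theorem of Bourgain and Rudnick.

\begin{theorem}\cite[Main Theorem]{BR}\label{thm:BR}
Let $\Sigma\subset\T^2$ be a real analytic curve with nowhere vanishing curvature. If $\la$ is large enough in terms of $\Sigma$, then every eigenfunction satisfies $\|F\|_{L^2(\Sigma)}\asymp\|F\|_{L^2(\T^2)}$.
\end{theorem}

For such curves they also proved $\la^{1-o(1)}\ll\CZ(F)\ll\la$. For straight segments, the upper bound in Theorem \ref{thm:BR} is a question of Burq, G\'erard and Tzvetkov \cite{BGT}. It is essentially the problem of bounding the number of lattice points on arcs of length $\sqrt\la$; see \cite[Section 1]{BR}.

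\subsection{Arithmetic random wave model}
Let $\CE^+$ contain one element of each pair $\pm\mu\in\CE$, and let
\begin{equation}\label{eqn:F}
F(x)=\sqrt{\frac2N}\sum_{\mu\in\CE^+}\big(\xi_{1,\mu}\cos2\pi\langle\mu,x\rangle+\xi_{2,\mu}\sin2\pi\langle\mu,x\rangle\big).
\end{equation}
The \emph{gaussian case} is that of iid standard gaussian coefficients. In this case, for curves of nowhere vanishing curvature, Rudnick and Wigman \cite{RW} proved that $\E\CZ(F)=\sqrt{2m}$ and $\Var\,\CZ(F)\ll m/N$. The leading term of their variance formula is $\CV m/N$, where
\begin{equation}\label{eqn:V}
\CV=\frac1N\sum_{\mu\in\CE}h_\mu^2,\qquad h_\mu=\int_0^1\big(2\langle\hat\mu,\gamma'(t)\rangle^2-1\big)\,dt.
\end{equation}
Rossi and Wigman \cite{RoW} studied the limit laws, including those for \emph{static} curves, where $\CV$ vanishes.

For non-gaussian coefficients, under an anti-concentration hypothesis and for almost all $m$, Chang, H.~Nguyen, O.~Nguyen and Vu \cite{CNNV} obtained
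$$\E\CZ(F)=\sqrt{2m}+O(\la N^{-c}),\qquad \Var\,\CZ(F)\ll mN^{-c}$$
with a small $c>0$. They suggested that the variance should be as small as in the gaussian case. To our knowledge, the best tail bound so far is due to H.~Nguyen.

\begin{theorem}\cite{Ng}\label{thm:Ng}
Let $\gamma$ be analytic with nowhere vanishing curvature, and let the coefficients be iid copies of a variable $\xi$ of mean zero and variance one. Suppose either that $|\xi|$ is bounded above and away from zero, or that $\xi$ has a bounded density and satisfies a logarithmic Sobolev inequality. Then
$$\P(|\CZ(F)-\E\CZ(F)|\ge\eps\la)\le e^{-c\eps^9N}\qquad\text{for }N^{-c'}\le\eps\le c'/\log N.$$
This holds for almost all $m$ in the first case, and for all $m$ in the second.
\end{theorem}

For fixed $\eps$ this gives $\exp(-cN/\log^9N)$, and it was conjectured in \cite{Ng} that the logarithm can be removed. Exponential concentration for other zero counts was proved in \cite{BDFZ,NS,NgZ}.

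\subsection{Our main results}
We allow the following coefficients, which include all those of Theorem \ref{thm:Ng}.

\begin{condition}[Assumption on the coefficients]\label{cond:xi}
The $\xi_{j,\mu}$ are independent, have mean zero and variance one, and satisfy $\E\exp(\xi_{j,\mu}^2/K^2)\le2$ for a fixed $K$.
\end{condition}

\begin{theorem}[Optimal concentration]\label{thm:main}
Under Conditions \ref{cond:curve} and \ref{cond:xi} there is $c=c(\gamma,K)>0$ such that, for every $m$ and every $\eps>0$,
\begin{equation}\label{eqn:main}
\P\big(|\CZ(F)-\sqrt{2m}|\ge\eps\la\big)\le2e^{-c\eps^2N}.
\end{equation}
The same bound holds with $\E\CZ(F)$ in place of $\sqrt{2m}$.
\end{theorem}

Taking $\eps$ fixed proves the conjecture of \cite{Ng}. Integrating \eqref{eqn:main} gives a variance bound of the order suggested in \cite{CNNV}, without exceptional eigenvalues.

\begin{corollary}\label{cor:var}
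Under Conditions \ref{cond:curve} and \ref{cond:xi}, for every $m$,
$$\E\CZ(F)=\sqrt{2m}+O(\la/\sqrt N)\qquad\text{and}\qquad\Var\,\CZ(F)\ll m/N.$$
\end{corollary}

Our second theorem addresses the exponent and each of the hypotheses.

\begin{theorem}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}[(a)]
\item In the gaussian case, under Condition \ref{cond:curve} and for $N^{-1/2}\le\eps\le\CV/80$, each of the events $\pm(\CZ(F)-\sqrt{2m})\ge\eps\la$ has probability at least $c\exp(-C\eps^2N/\CV)$.
\item Let $\gamma$ satisfy Condition \ref{cond:curve} and $|\gamma_1'|\ge0.9$. Let the coefficients be iid copies of a variable $\xi$ of mean zero and variance one. If \eqref{eqn:main} holds for some $c>0$ and all $m$ and $\eps$, then $\xi$ is subgaussian.
\item There are a $C^\infty$ curve of positive curvature and a sequence of $m$ with $N\to\infty$ along which, in the gaussian case, $\P(\CZ(F)\ge\la^2)\ge\exp(-\log^2N)$.
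\item Let $\CC$ be a straight segment. In the gaussian case, \eqref{eqn:main} holds for some $c>0$, all $m$ and all $\eps\le1$ if and only if $\|G\|_{L^2(\CC)}\ll\|G\|_{L^2(\T^2)}$ uniformly over all eigenfunctions $G$.
\end{enumerate}
\end{theorem}

Put $\rho_1=\int_0^1(\gamma_1'^2-\gamma_2'^2)$ and $\rho_2=2\int_0^1\gamma_1'\gamma_2'$. If $\hat\mu=(\cos\vartheta,\sin\vartheta)$, then $h_\mu=\rho_1\cos2\vartheta+\rho_2\sin2\vartheta$. The reflection symmetry of $\CE$ therefore gives $\CV\ge\min(\rho_1^2,\rho_2^2)$. So whenever $\rho_1\rho_2\ne0$, the gaussian tails have exponent of exact order $\eps^2N$, for all $m$ and $CN^{-1/2}\le\eps\le c$. Static curves, and special laws such as the Bernoulli law, may have smaller tails. We do not determine these.

\medskip
{\bf Notations.} We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\asymp Y$ if $X\ll Y\ll X$. Unless stated otherwise, constants depend only on $\gamma$, $K$ and fixed exponents. Vectors and tensors carry the Euclidean norm $|\cdot|$. The letter $g$ denotes a standard gaussian variable, and $\varphi$ its density.

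\section{Supporting lemmas and proof method}

Put $T=\la/\sqrt2$. Then $\sqrt{2m}=T/\pi$ and $N\ll T$. For $t\in[0,T]$ let $\theta_\mu(t)=2\pi\langle\mu,\gamma(t/T)\rangle$, so that
\begin{equation}\label{eqn:theta}
\theta_\mu^{(l)}(t)=\sqrt2\,T^{1-l}\langle\hat\mu,\gamma^{(l)}(t/T)\rangle\qquad(l\ge1).
\end{equation}
List the functions $\sqrt2\cos\theta_\mu$, $\sqrt2\sin\theta_\mu$ ($\mu\in\CE^+$) as $v_1,\dots,v_N$, and the coefficients accordingly as $\xi=(\xi_1,\dots,\xi_N)$. For $a\in\R^N$ define
$$f=f_a=\frac1{\sqrt N}\sum_ia_iv_i,\qquad z=f+f'',\qquad V_i=(v_i,v_i',v_i+v_i'').$$
Thus $\CZ(F)$ is the number $\CZ(f_\xi)$ of zeros of $f_\xi$ in $[0,T]$, and $(f,f',z)=N^{-1/2}\sum a_iV_i$.

Since $\CE$ is invariant under rotation by $\pi/2$, we have $\sum v_i^2=\sum v_i'^2=N$. Differentiating these identities gives
\begin{equation}\label{eqn:cov}
\frac1N\sum_iV_i(t)\otimes V_i(t)=\operatorname{diag}\big(1,1,\kappa(t)^2\big),\qquad0\le\kappa(t)\ll1.
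\end{equation}
Bisect $[0,T]$ repeatedly until the pieces have length in $(1/2,1]$. We call the final pieces \emph{windows} and denote them by $I$. Put
\begin{equation}\label{eqn:star}
\|h\|_*^2:=\frac1T\sum_I\sup_I|h|^2\ll\frac1T\int_0^T(|h|^2+|h'|^2).
\end{equation}
The inequality here is the one behind Gallagher's large sieve \cite{Ga}, which is also used in \cite{Ng}.

\begin{lemma}\label{lemma:restriction}
Under Condition \ref{cond:curve}, every complex eigenfunction $G$ satisfies
\begin{equation}\label{eqn:restriction}
\int_0^1|G(\gamma(t))|^2dt\ll\|G\|_{L^2(\T^2)}^2.
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite{BR}. No function $\langle u,\gamma\rangle$ with $u\ne0$ is constant, so by analyticity $\CC$ has finite type. Hence $\int_0^1e^{2\pi i\langle k,\gamma\rangle}\ll|k|^{-b}$ for some $b>0$, by van der Corput's lemma (see \cite[Chapter VIII]{St}). By Jarn\'ik's theorem \cite{J}, an arc of length $c\la^{1/3}$ contains at most two points of $\CE$. Also $N\le\la^{o(1)}$. So every row of the Gram matrix of the functions $e^{2\pi i\langle\mu,\gamma\rangle}$ has absolute sum $O(1+N\la^{-b/3})=O(1)$, and Schur's test applies.
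\end{proof}

\begin{lemma}\label{lemma:sieve}
For $a\in\R^N$ and $0\le k\le4$,
\begin{equation}\label{eqn:sieve}
\|f_a^{(k)}\|_*\ll\frac{|a|}{\sqrt N},\qquad\Big\|\sum_ia_iV_i^{\otimes3}\Big\|_*\ll|a|.
\end{equation}
Moreover, there are constants $c_0,C_0>0$ such that for each $a$ there is a function $\Lambda:[0,T]\to[0,4|a|]$ with
\begin{equation}\label{eqn:Lambda}
\frac1T\int_0^T\Lambda^2\ll\frac{|a|^2}N,\qquad|f_a(t+w)|\le\Lambda(t)e^{C_0|w|}\quad(t\in[0,T],\ w\in\mathbf C,\ |w|\le c_0T).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:theta}, the functions $\sqrt Nf_a^{(k)}$, the entries of $\sum a_iV_i^{\otimes3}$, and their derivatives are sums of $O(1)$ terms
$$b(t)\sum_{\mu\in\CE}c_\mu e^{ij\theta_\mu(t)},\qquad j\in\{1,3\},\quad b\ll1,\quad\sum|c_\mu|^2\ll|a|^2.$$
Each sum over $\mu$ is the restriction of an eigenfunction with eigenvalue $j^2\la^2$. So \eqref{eqn:sieve} follows from \eqref{eqn:star} and \eqref{eqn:restriction}.

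Next write $f_a=\sum_{\mu\in\CE}c_\mu e^{i\theta_\mu}$, where now $\sum|c_\mu|^2=|a|^2/N$. By analyticity, for $|w|\le c_0T$ we have $\theta_\mu(t+w)-\theta_\mu(t)=\hat\mu_1\Theta_1+\hat\mu_2\Theta_2$, where $\Theta_1,\Theta_2$ do not depend on $\mu$ and $|\Theta_1|,|\Theta_2|\le C|w|$. Expanding the exponential gives
$$|f_a(t+w)|\le\sum_{j,l\ge0}\frac{(C|w|)^{j+l}}{j!\,l!}|G_{jl}(t)|,\qquad G_{jl}=\sum_\mu c_\mu\hat\mu_1^j\hat\mu_2^le^{i\theta_\mu}.$$
Take $\Lambda=\sum_{j,l}2^{-j-l}|G_{jl}|$ and $C_0=4C$, and apply \eqref{eqn:restriction} to each $G_{jl}$.
\end{proof}

Let $\Omega$ be the complex $(c_0T/2)$-neighbourhood of $[0,T]$. After rescaling by $T$, Jensen's formula gives the following. If $h\not\equiv0$ is holomorphic on $\Omega$ and $\sup_\Omega|h|\le e^L\max_{[0,T]}|h|$, then $h$ has $O(L)$ zeros in $[0,T]$. By \eqref{eqn:Lambda} and Cauchy's estimate, $|f_a|+|f_a'|\le|a|e^{O(T)}$ on $\Omega$. Hence, for $k\in\{0,1\}$ and $a\ne0$,
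\begin{equation}\label{eqn:Jensen}
\max_{[0,T]}|f_a^{(k)}|\gg|a|/N\quad\Longrightarrow\quad f_a^{(k)}\text{ has $O(T)$ zeros in }[0,T].
\end{equation}
In particular,
\begin{equation}\label{eqn:global}
\CZ(f_a)\ll T\qquad\text{for all $m$ and $a$}.
\end{equation}
Indeed, for large $\la$, Theorem \ref{thm:BR} on a subarc of nonvanishing curvature gives $\max|f_a|\gg|a|/\sqrt N$. For the finitely many other $\la$ the same bound holds when $a$ is orthogonal to the kernel of $a\mapsto f_a$, which we may assume.

We turn to the probabilistic tools. Call a random vector $\xi\in\R^N$ \emph{admissible} if its coordinates are independent and centered, have a common variance $\sigma^2\le1$, and satisfy $\E\exp(\xi_i^2/K^2)\le2$. Since $\E\exp(|\xi|^2/K^2)\le2^N$, we then have
\begin{equation}\label{eqn:norm}
\P\big(|\xi|>K\sqrt{N+p}\big)\le e^{-p}\qquad(p\ge1).
\end{equation}
For $S\subset\{1,\dots,N\}$, let $\xi_S$ be the vector $\xi$ with its coordinates outside $S$ set to zero.

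\begin{lemma}\label{lemma:Q}
Let $\xi$ be admissible and $1\le p\le N$. Let $A$ be an event determined by $\xi$ with $\P(A)\ge e^{-p}$, and put $\Q=\P(\cdot\,|A)$. Then:
\begin{enumerate}[(i)]
\item $\big\|\sum_i|\xi_i|^k(1+|\xi_i|/\sqrt p)^l\big\|_{L^4(\Q)}\ll N+p^{k/2}$ for fixed integers $k\ge2$ and $l\ge0$;
\item $\big\|\sum_ib_i(\xi_i^2-\sigma^2)\big\|_{L^2(\Q)}\ll\sqrt{pN}$ for deterministic $b_i\ll1$;
\item $\big\|\sum_{i\notin S}(\E_\Q[\xi_i|\xi_S])^2\big\|_{L^2(\Q)}\ll p$ for every fixed $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $r=\lceil4p\rceil$ we have $\|\cdot\|_{L^4(\Q)}\le e\|\cdot\|_{L^r(\P)}$. So (ii) follows from Bernstein's inequality.

For (i), use $\E|\xi_i|^j\le C^j\E|g|^j$ and expand the $r$-th power. With iid gaussians $g_i$ this gives
$$\Big\|\sum|\xi_i|^k\Big\|_{L^r}\ll\Big\|\sum|g_i|^k\Big\|_{L^r}\ll N+p^{k/2}.$$
The last step is gaussian concentration for the $\ell^k$ norm, which is $1$-Lipschitz. Apply this with the exponents $k$ and $k+l$.

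Part (iii) is a conditional form of the level-one inequality (see \cite{Ta} and \cite[Chapter 5]{OD}). Put $q=\P(A|\xi_S)$. For a unit vector $b$ supported outside $S$ and $\tau>0$, Jensen's inequality gives
$$\exp\big(\tau\,\E_\Q[\langle b,\xi\rangle|\xi_S]\big)\le q^{-1}e^{C\tau^2}.$$
Optimizing in $b$ and $\tau$ bounds the sum in (iii) by $4C\log(1/q)$. Finally, for $x\ge0$ we have $\Q(q\le e^{-p-x})\le e^{-p-x}/\P(A)\le e^{-x}$.
\end{proof}

The proofs in \cite{Ng,NgZ} follow Nazarov and Sodin \cite{NS}. They show that the number of roots is stable under arbitrary small perturbations and then apply isoperimetry, and this loses powers of $\eps$. We instead estimate expectations conditioned on an arbitrary event of probability at least $e^{-\eps^2N}$. The steps are as follows.
\begin{enumerate}
\item We erase a random subset of the coefficients and replace them by gaussian noise, in the manner of Lindeberg. Lemma \ref{lemma:Q}(iii) controls the drift caused by the conditioning (Section \ref{section:prep}). This resembles the use of the F\"ollmer drift for gaussian measures; see \cite{Le}.
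\item We use this to show that $(f,f')$ spends little time near the origin, down to scale $\eps$. The estimate is self-improving and needs no arithmetic small ball bound (Section \ref{section:exceptional}).
\item We show deterministically that $\CZ(f)/T$ is then within $O(\eps)$ of a smoothed Kac--Rice integral (Section \ref{section:roots}). Here we borrow from \cite{Ng,NgZ} the idea that overcrowded roots force the function to be small on long intervals.
\item We apply the first step to the smoothed integral (Section \ref{section:completion}).
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}: preparation}\label{section:prep}

For $x\in\R^2$ and $\delta>0$ put
$$\Gamma_\delta(x)=\frac{e^{-|x|^2/2\delta^2}}{2\pi\delta^2},\qquad W_\delta(x)=\frac{\delta^2}{(\delta^2+|x|^2)^2}.$$
The function $\delta^2W_\delta$ increases with $\delta$, and
\begin{equation}\label{eqn:W}
|\nabla^k\Gamma_\delta|\ll\delta^{-k}W_\delta,\qquad W_\delta\ll\sum_{j\ge0}4^{-j}\Gamma_{2^j\delta},\qquad W_\delta(x+y)\le\Big(1+\frac{|y|}\delta\Big)^4W_\delta(x).
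\end{equation}
We measure the time spent near a double root by
$$B_\delta(a)=\frac1T\int_0^TW_\delta(f,f')(1+|z|)\,dt.$$
Put also $Y(a)=1+|a|/\sqrt N$ and $R_\delta=Y+B_\delta$. By \eqref{eqn:sieve}, $B_\delta\ll\delta^{-2}Y$. By \eqref{eqn:W}, for $\delta\le2$ and each coordinate vector $e_i$,
\begin{equation}\label{eqn:shift}
R_\delta(a+\tau e_i)\ll\Big(1+\frac{|\tau|}{\delta\sqrt N}\Big)^5R_\delta(a).
\end{equation}

\begin{lemma}\label{lemma:windows}
Let $0<\delta\le2$ and $b_I=\int_IW_\delta(f,f')(\delta+|z|)\,dt$. Then
$$\Big(\frac1T\sum_Ib_I^2\Big)^{1/2}\ll\delta^{-4/5}R_\delta(a).$$
\end{lemma}

\begin{proof}
Since $W_\delta(x)\le(\delta^2+|x|^2)^{-1}$ and $|z|\le|f|+|f''|$,
$$b_I\le\frac2\delta+\int_I\frac{|f''|}{\delta^2+f'^2}.$$
Let $M_I=\sup_I|f^{(4)}|$. Split $I$ into at most $1+(M_I/\delta)^{1/3}$ intervals $J$ with $M_I|J|^3\le\delta$. On each $J$, Taylor's formula gives a quadratic polynomial $P$ with $|f'-P|\le\delta$ and $|f''-P'|\le\delta/|J|$. As $P$ has at most two intervals of monotonicity,
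$$\int_J\frac{|f''|}{\delta^2+f'^2}\ll\int_J\frac{|P'|}{\delta^2+P^2}+\frac1\delta\ll\frac1\delta.$$
Hence $b_I\ll\delta^{-4/3}(1+M_I)^{1/3}$, and \eqref{eqn:sieve} yields $T^{-1}\sum b_I^6\ll\delta^{-8}Y^2$. Also $T^{-1}\sum b_I\le2B_\delta$. By H\"older's inequality,
$$T^{-1}\sum b_I^2\ll B_\delta^{4/5}(\delta^{-8}Y^2)^{1/5}\le\delta^{-8/5}R_\delta^2.\qedhere$$
\end{proof}

It is important that the exponent $4/5$ is less than one. This is what avoids a logarithmic loss in Section \ref{section:completion}.

Let $0<\delta\le2$ and $0\le\al\le1$. Call a smooth function $\Psi$ on $\R^N$ \emph{$(\delta,\al)$-regular} if the following holds. For each $a$ there are a positive measure $\nu_a$ on $[0,T]$ and tensor-valued functions $H_{k,a}(t)\ll1$ such that, for all $i$ and $1\le k\le4$,
\begin{equation}\label{eqn:reg1}
\partial_i^k\Psi(a)=\frac{\delta^{1-k}}{N^{k/2}T}\int\langle H_{k,a},V_i^{\otimes k}\rangle\,d\nu_a,
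\end{equation}
and
\begin{equation}\label{eqn:reg2}
\frac{\nu_a([0,T])}T\ll R_\delta(a),\qquad\Big(\frac1T\sum_I\nu_a(I)^2\Big)^{1/2}\ll\delta^{-\al}R_\delta(a).
\end{equation}
For such $\Psi$ and any $b\in\R^N$, we get (using Cauchy--Schwarz over windows for the second bound)
\begin{equation}\label{eqn:reg3}
\partial_i^k\Psi\ll\frac{\delta^{1-k}}{N^{k/2}}R_\delta,\qquad\sum_ib_i\partial_i^k\Psi\ll\frac{\delta^{1-k-\al}}{N^{k/2}}R_\delta\,\Big\|\sum_ib_iV_i^{\otimes k}\Big\|_*.
\end{equation}

We now set up the interpolation. Let $\xi,p,A,\Q$ be as in Lemma \ref{lemma:Q}, with $\sigma^2\ge1/2$, and put $\eps=\sqrt{p/N}$. For $s\in[0,1]$, let $S$ be a random set that contains each index independently with probability $1-s$. It is independent of $\xi$ under both $\P$ and $\Q$. Define
$$\CD_s\Psi=\E_\Q\sum_i\Big[\Psi(\xi_{S\cup\{i\}})-\Psi(\xi_{S\setminus\{i\}})-\frac{\sigma^2}2\partial_i^2\Psi(\xi_S)\Big].$$
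Given $\delta_0\in[\eps,1]$, put $\delta(s)=(\delta_0^2+\sigma^2s)^{1/2}$.

Suppose that a family $\Psi_\delta$ solves the heat equation $\partial\Psi_\delta/\partial(\delta^2)=\frac12\sum_i\partial_i^2\Psi_\delta$, and that $\Psi_\delta$ and its derivatives grow at most linearly in $a$, uniformly for $\delta\in[\delta_0,2]$. Differentiating the weights $(1-s)^{|S|}s^{N-|S|}$ and the parameter $\delta(s)$, we find $\frac d{ds}\E_\Q\Psi_{\delta(s)}(\xi_S)=-\CD_s\Psi_{\delta(s)}$. Therefore
\begin{equation}\label{eqn:interp}
\E_\Q\Psi_{\delta_0}(\xi)=\Psi_{\delta(1)}(0)+\int_0^1\CD_s\Psi_{\delta(s)}\,ds.
\end{equation}

\begin{proposition}[Interpolation estimate]\label{prop:step}
Let $0<s<1$ and $\delta=\delta(s)$. If $\Psi$ is $(\delta,\al)$-regular, then
$$\CD_s\Psi\ll\|R_\delta(\xi_S)\|_{L^4(\Q)}\Big(\frac\eps{\sqrt s\,\delta^\al}+\frac1\delta\min\Big\{\frac\eps{\sqrt s},\frac{\eps^2}s\Big\}\Big).$$
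\end{proposition}

\begin{proof}
Write
$$a=\xi_S,\quad a^i=\xi_{S\setminus\{i\}},\quad\chi_i=1_{i\in S},\quad R=R_\delta(a),\quad\varrho=\|R\|_{L^4(\Q)},\quad\zeta_i=(1+|\xi_i|/\sqrt p)^5.$$
We have $N^{-1/2}\le\eps\le\delta\le2$ and $s\le2\delta^2$. In particular, errors of size $\varrho\eps\delta^{-1-\al}$ or $\varrho\eps^2\delta^{-3}$ are acceptable.

The segment from $a^i$ to $a^i+\xi_ie_i$ contains $a$. Since $\delta\sqrt N\ge\sqrt p$, \eqref{eqn:shift} and \eqref{eqn:reg3} show that on this segment
\begin{equation}\label{eqn:segment}
\partial_i^k\Psi\ll N^{-k/2}\delta^{1-k}\zeta_iR\qquad(1\le k\le4).
\end{equation}
Expand at $a^i$ to third order, and then move the second and third derivatives to $a=a^i+\chi_i\xi_ie_i$. The $i$-th summand of $\CD_s\Psi$ becomes
\begin{equation}\label{eqn:Taylor}
\xi_i\partial_i\Psi(a^i)+\frac{\xi_i^2-\sigma^2}2\partial_i^2\Psi(a)+\Big(\frac16-\frac{\chi_i}2\Big)\xi_i^3\partial_i^3\Psi(a)+O\big(N^{-2}\delta^{-3}\xi_i^4\zeta_iR\big).
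\end{equation}

\emph{The last three terms.} By Lemma \ref{lemma:Q}(i), the remainders contribute
$$\ll\varrho\delta^{-3}N^{-2}(N+p^2)\ll\varrho\eps^2\delta^{-3}.$$
By \eqref{eqn:reg3} and \eqref{eqn:sieve}, the cubic terms sum to $O(N^{-3/2}\delta^{-3}R(\sum\xi_i^6)^{1/2})$. They contribute
$$\ll\varrho\delta^{-3}N^{-3/2}(N+p^3)^{1/2}\ll\varrho\eps^2\delta^{-3}.$$
For the quadratic terms, apply Lemma \ref{lemma:Q}(ii) at each $t$ to the entries of $V_i^{\otimes2}$ and their derivatives. With \eqref{eqn:star} this gives $\E_\Q\|\sum(\xi_i^2-\sigma^2)V_i^{\otimes2}\|_*^2\ll pN$. By \eqref{eqn:reg3}, these terms contribute $O(\varrho\eps\delta^{-1-\al})$.

\emph{The linear terms.} Let $\bar\xi_i$ be the $\Q$-conditional expectation of $\xi_i$ given the pair $(S\setminus\{i\},a^i)$. The indicator $\chi_i$ is independent of $(S\setminus\{i\},\xi)$ and vanishes with probability $s$. When it vanishes, $a^i=a$. So for any function $u\ge0$, Lemma \ref{lemma:Q}(iii) gives
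\begin{equation}\label{eqn:level}
\sum_i\E_\Q\bar\xi_i^{\,2}u(a^i)=\frac1s\,\E_\Q\Big[u(a)\sum_{i\notin S}\bar\xi_i^{\,2}\Big]\ll\frac ps\|u(a)\|_{L^2(\Q)}.
\end{equation}
In particular $\E_\Q\sum\bar\xi_i^{\,2}\ll p/s$. With $d_i=\partial_i\Psi(a)-\partial_i\Psi(a^i)$ we have
$$\sum_i\E_\Q\xi_i\partial_i\Psi(a^i)=\sum_i\E_\Q\bar\xi_i\partial_i\Psi(a)-\sum_i\E_\Q\bar\xi_id_i.$$
By \eqref{eqn:reg3} with $k=1$ and \eqref{eqn:sieve}, $|\nabla\Psi(a)|\ll N^{-1/2}\delta^{-\al}R$. By Cauchy--Schwarz, the first sum on the right is $O(\varrho\eps s^{-1/2}\delta^{-\al})$.

We bound the second sum in two ways. First, $d_i\ll N^{-1}\delta^{-1}|\xi_i|\zeta_iR$ by \eqref{eqn:segment}. Cauchy--Schwarz and Lemma \ref{lemma:Q}(i) then give
$$\sum_i\E_\Q\bar\xi_id_i\ll\sqrt{p/s}\;N^{-1}\delta^{-1}\sqrt N\,\varrho=\frac{\varrho\eps}{\delta\sqrt s}.$$
Second, $d_i=\chi_i\xi_i\partial_i^2\Psi(a^i)+O(N^{-3/2}\delta^{-2}\xi_i^2\zeta_iR)$. For the main term we condition once more, and use \eqref{eqn:reg3} and \eqref{eqn:level}:
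$$\sum_i\E_\Q\bar\xi_i\chi_i\xi_i\partial_i^2\Psi(a^i)=(1-s)\sum_i\E_\Q\bar\xi_i^{\,2}\partial_i^2\Psi(a^i)\ll\frac1{N\delta}\cdot\frac ps\,\varrho=\frac{\varrho\eps^2}{\delta s}.$$
The error term contributes
$$\ll\sqrt{p/s}\;N^{-3/2}\delta^{-2}(N+p^2)^{1/2}\varrho\ll\frac{\varrho\eps^2}{\delta^2\sqrt s}\ll\frac{\varrho\eps^2}{\delta s}.$$
Taking the better of the two bounds completes the proof.
\end{proof}

\section{Exceptional eigenfunctions}\label{section:exceptional}

We regard $f_a$ as exceptional at scale $\delta$ if $B_\delta(a)$ exceeds a large constant. The next theorem bounds the probability of this. Variances below one are allowed so that the statement also applies to $\xi_S$.

\begin{theorem}[Repulsion estimate]\label{thm:repulsion}
There are constants $K_1,\beta\ge1$ such that $\P(B_\delta(\xi)>\beta)\le e^{-p}$ whenever
\begin{equation}\label{eqn:triple}
\xi\text{ is admissible},\qquad p\ge1,\qquad\delta\ge K_1\sqrt{p/N},\qquad\delta^2+\sigma^2\ge1.
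\end{equation}
\end{theorem}

\begin{proof}
Fix $m$ and $K_1\ge1$. Let $\beta\ge1$ be the least number for which the assertion holds for all triples $(\xi,p,\delta)$ satisfying \eqref{eqn:triple}. We show that $\beta\ll1$ if $K_1$ is a large enough constant. The implied constants in this proof do not depend on $K_1$ or $\beta$.

By \eqref{eqn:norm} and $B_\delta\ll\delta^{-2}Y$, we have $B_\delta(\xi)\ll\delta^{-2}(1+\delta)$ with probability at least $1-e^{-p}$. Since $\delta\ge N^{-1/2}$, this shows that $\beta$ is finite. It also gives a bound $O(1)$ for the triples with $\delta^2\ge1/2$.

\emph{Moments along the interpolation.} Let $(\xi,p,\delta_0)$ satisfy \eqref{eqn:triple} with $\delta_0\le1$ and $\sigma^2\ge1/2$, and use the notation of \eqref{eqn:interp}. Under $\P$, the vector $\xi_S$ is admissible with variance $\sigma^2(1-s)$. Also $\delta(s)^2+\sigma^2(1-s)=\delta_0^2+\sigma^2\ge1$. So for $x\ge1$ and $\delta=\delta(s)$, the triple $(\xi_S,px,\delta\sqrt x)$ satisfies \eqref{eqn:triple}. Since $B_\delta\le xB_{\delta\sqrt x}$,
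$$\Q\big(B_\delta(\xi_S)>\beta x\big)\le e^p\,\P\big(B_{\delta\sqrt x}(\xi_S)>\beta\big)\le e^{-p(x-1)}.$$
Together with Lemma \ref{lemma:Q}(i), this gives
\begin{equation}\label{eqn:Rmoment}
\|R_{\delta(s)}(\xi_S)\|_{L^4(\Q)}\ll\beta\qquad(0\le s\le1).
\end{equation}

\emph{A solution of the heat equation.} Put
$$w_\delta(t,z)=\E\sqrt{1+(z+\delta\kappa(t)g)^2},\qquad\Psi_\delta(a)=\frac1T\int_0^T\Gamma_\delta(f,f')\,w_\delta(t,z)\,dt.$$
By \eqref{eqn:cov}, $\Psi_\delta$ solves the heat equation in $a$. We have $1+|z|\ll w_\delta\ll1+\delta+|z|$, and the $z$-derivatives of $w_\delta$ of orders $1$ to $4$ are bounded. Thus $\Psi_\delta\ll Y$ for $\delta\ge1$, and
$$|\nabla^k(\Gamma_\delta w_\delta)|\ll\delta^{-k}W_\delta\cdot(1+|z|)\qquad(\delta\le2,\ k\le4).$$
It follows that $\delta\Psi_\delta$ is $(\delta,1)$-regular for $\delta\le2$, with $d\nu_a=W_\delta(f,f')(1+|z|)\,dt$. Indeed, the second bound in \eqref{eqn:reg2} follows from Lemma \ref{lemma:windows} and $T^{-1}\sum_I(\int_IW_\delta)^2\le\delta^{-2}B_\delta$.

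For a triple as in the previous step, \eqref{eqn:interp}, Proposition \ref{prop:step} and \eqref{eqn:Rmoment} now give
\begin{equation}\label{eqn:Psi}
\E_\Q\Psi_{\delta_0}(\xi)\ll1+\beta\int_0^1\frac{\eps\,ds}{\sqrt s\,(\delta_0^2+s)}\ll1+\frac{\beta\eps}{\delta_0}\le1+\frac\beta{K_1}.
\end{equation}

\emph{Closing the estimate.} Consider a triple with $\delta^2<1/2$. Then $\sigma^2>1/2$ and $p\le N$. Let $\P(A)\ge e^{-p}$. By \eqref{eqn:W},
$$B_\delta\ll\sum_{j\ge0}4^{-j}\Psi_{2^j\delta}.$$
Apply \eqref{eqn:Psi} to the terms with $2^j\delta\le1$, and $\E_\Q Y\ll1$ to the others. We obtain $\E_\Q B_\delta(\xi)\le C(1+\beta/K_1)$. This holds for every such $A$, so the event $\{B_\delta(\xi)>C(1+\beta/K_1)\}$ has probability less than $e^{-p}$.

After enlarging $C$ to cover the triples with $\delta^2\ge1/2$, the minimality of $\beta$ gives $\beta\le C(1+\beta/K_1)$. Choose $K_1=2C$. Since $\beta$ is finite, $\beta\le2C$.
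\end{proof}

From now on $K_1$ and $\beta$ are fixed constants.

\section{Roots over unstable intervals}\label{section:roots}

Let $\omega(y)=\E|y+g|$. Then
\begin{equation}\label{eqn:omega}
|\omega'|\le1,\qquad\omega''=2\varphi,\qquad\omega(y)=y\omega'(y)+2\varphi(y),\qquad0\le\omega(y)-|y|\le2\varphi(y).
\end{equation}
Define
$$U_\delta(a)=\frac1T\int_0^T\varphi(f/\delta)\,\omega(f'/\delta)\,dt.$$
This is the Kac--Rice density of roots after gaussian noise of size $\delta$ is added to the coefficients. It differs from $\CZ(f)/T$ mainly on intervals where $f$ and $f'$ are both small. The following deterministic result bounds the difference.

\begin{proposition}\label{prop:roots}
For every $C_1$ there is $\delta_*>0$ with the following property. Suppose that $N^{-1/2}\le\delta\le\delta_*$, $R_\delta(a)\le C_1$ and $U_\delta(a)\ge1/4$. Then
$$\CZ(f_a)/T-U_\delta(a)\ll\delta,$$
where the implied constant may also depend on $C_1$.
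\end{proposition}

\begin{proof}
Constants may depend on $C_1$, and $\delta_*$ is chosen last. Note that $T\gg N\ge\delta^{-2}$. Put $d\nu=W_\delta(f,f')(1+|z|)\,dt$, so that $\nu([0,T])\ll T$.

\emph{Step 1: reduction to critical points.} By \eqref{eqn:omega} and $\Gamma_\delta\ll W_\delta$,
\begin{equation}\label{eqn:KR}
U_\delta(a)=\frac1T\int_0^T\delta^{-1}\varphi(f/\delta)|f'|\,dt+O(\delta^2).
\end{equation}
Since $U_\delta\ge1/4$, we get $\max|f'|\gg\delta\gg|a|/N$. By \eqref{eqn:Jensen}, $f$ has at most $C_2T$ critical points in $[0,T]$.

Put $\eta(t)=\exp(-f(t)^2/2\delta^2)$. The critical points cut $[0,T]$ into intervals $[t_1,t_2]$ on which $f$ is strictly monotone. Over such an interval, the integral in \eqref{eqn:KR} equals the probability that $\delta g$ lies between $f(t_1)$ and $f(t_2)$. This differs from the number of roots in $(t_1,t_2)$ by at most $\eta(t_1)+\eta(t_2)$. A root at an endpoint has $\eta=1$. It therefore suffices to prove
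\begin{equation}\label{eqn:crit}
\sum_{t_0:\,f'(t_0)=0}\eta(t_0)\ll\delta T.
\end{equation}

We will repeatedly use one observation. Let $J$ be an interval containing $t_0$ on which $|f'|\le\delta$ and $|f-f(t_0)|\le\delta$, and put $x=1+|f(t_0)|/\delta$. Then $\eta(t_0)\ll x^{-5}$. On $J$ we have $\delta^2W_\delta(f,f')\gg x^{-4}$ and $1+|f''|\ll x(1+|z|)$. Hence
\begin{equation}\label{eqn:charge}
\eta(t_0)\int_J(1+|f''|)\,dt\ll\delta^2\nu(J).
\end{equation}

\emph{Step 2: isolated critical points.} Suppose that the next critical point to the right of $t_0$ is at distance more than $\delta$. Let $t_1$ be the first point after $t_0$ with $|f'(t_1)|=\delta$ or $t_1=t_0+\delta$, and let $J=[t_0,t_1]$. Then $\int_J(1+|f''|)\ge\delta$, so $\eta(t_0)\ll\delta\nu(J)$. These intervals are disjoint, so such points contribute $O(\delta T)$ to \eqref{eqn:crit}.

The last critical point contributes at most $1\ll\delta T$. Every remaining $t_0$ is \emph{paired}, meaning that there is a critical point $t_1\in(t_0,t_0+\delta]$.

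\emph{Step 3: paired points in windows with at most $\delta^{-1/5}$ critical points.} By \eqref{eqn:sieve}, there are $O(\delta^{6/5}T)$ windows $I$ such that $|f'''|>\delta^{-3/5}$ somewhere on $I$ or on the next window. They contribute $O(\delta T)$.

If $t_0$ is a paired point in any other window $I$, then
$$|f'(t)|\le\tfrac12\delta^{-3/5}|t-t_0||t-t_1|\le\delta\qquad\text{for }t\in I,\ |t-t_0|\le\delta^{4/5}.$$
Apply \eqref{eqn:charge} to an interval $J\subset I$ of length $\delta^{4/5}$ containing $t_0$. This gives $\eta(t_0)\ll\delta^{6/5}\nu(I)$. So $I$ contributes $O(\delta\nu(I))$, and the total is $O(\delta T)$.

\emph{Step 4: windows with more than $\delta^{-1/5}$ critical points.} Let $D$ be a large constant, and let $n(J)$ be the number of critical points in $J$. Call a dyadic subinterval $J$ of $[0,T]$ \emph{dense} if $n(J)\ge D|J|$. Dense intervals have length at most $C_2T/D$. Taking $D$ large, we may assume that this is at most $c_0T/4$ and that $[0,T]$ is not dense.

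Each window under consideration has a dyadic ancestor with length between $\delta^{-1/5}/(2D)$ and $\delta^{-1/5}/D$, and this ancestor is dense. The windows are therefore covered by disjoint maximal dense intervals $J$, which satisfy
$$|J|\ge\frac{\delta^{-1/5}}{2D}\ge1,\qquad D|J|\le n(J)<2D|J|.$$
Let $\Lambda$ be as in \eqref{eqn:Lambda}. The intervals $J$ on which $\Lambda>1/\delta$ everywhere have total length $O(\delta^2T)$. So they contain $O(\delta^2T)$ critical points.

In any other $J$, choose $t$ with $\Lambda(t)\le1/\delta$. By \eqref{eqn:Lambda} and Cauchy's estimate, $|f'|\le\delta^{-1}e^{4C_0|J|}$ on the circle $|w-t|=3|J|$. Divide $f'$ by the $n(J)$ linear factors given by its zeros in $J$. Each factor has modulus at most $|J|$ on $J$ and at least $2|J|$ on the circle. By the maximum principle, for $D$ large and $\delta_*$ small,
$$\sup_J|f'|\le2^{-D|J|}\delta^{-1}e^{4C_0|J|}\le\delta^{-1}e^{-|J|}\le\delta/|J|.$$
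Thus \eqref{eqn:charge} applies, and gives $\eta(t_0)\ll\delta^2\nu(J)/|J|$ for each critical point $t_0\in J$. So $J$ contributes $O(\delta^2\nu(J))$. Summing over $J$ completes the proof of \eqref{eqn:crit}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: completion}\label{section:completion}

\begin{lemma}\label{lemma:U}
The family $U_\delta$ solves the heat equation, and $U_\delta(0)=1/\pi$. For $N^{-1/2}\le\delta\le2$, the function $U_\delta$ is $(\delta,4/5)$-regular.
\end{lemma}

\begin{proof}
The function $\varphi(x/\delta)\omega(y/\delta)$ is the convolution of $\Gamma_\delta$ with the measure $|y|\,dy$ on the line $x=0$. So the heat equation follows from \eqref{eqn:cov}. Also $\varphi(0)\omega(0)=1/\pi$.

Differentiating in $a_i$ gives
$$\sqrt N\,T\,\partial_iU_\delta=\int_0^T\Big(-\frac f{\delta^2}\varphi(f/\delta)\,\omega(f'/\delta)\,v_i+\frac1\delta\varphi(f/\delta)\,\omega'(f'/\delta)\,v_i'\Big)dt.$$
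Integrate the second term by parts and use \eqref{eqn:omega}. The result is
\begin{equation}\label{eqn:variation}
\sqrt N\,T\,\partial_iU_\delta=-2\int_0^T\Gamma_\delta(f,f')\,z\,v_i\,dt+\Big[\frac1\delta\varphi(f/\delta)\,\omega'(f'/\delta)\,v_i\Big]_0^T.
\end{equation}
Now differentiate $k-1$ more times in $a_i$. We have $|\nabla^{k-1}(\Gamma_\delta z)|\ll\delta^{1-k}W_\delta\cdot(\delta+|z|)$, and the corresponding derivatives in the boundary term are $O(\delta^{-k})$. So \eqref{eqn:reg1} holds with $\nu_a$ equal to $W_\delta(f,f')(\delta+|z|)\,dt$ plus masses $1/\delta$ at $0$ and at $T$. The bounds \eqref{eqn:reg2} follow from Lemma \ref{lemma:windows} and $\delta^{-2}\le N\ll T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:var}]
Let $\eps_*$ be a small constant and let $N^{-1/2}\le\eps\le\eps_*$. Put $p=\eps^2N$ and $\delta_0=K_1\eps$. Here $\sigma=1$, so $(\xi,p,\delta_0)$ satisfies \eqref{eqn:triple}.

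Let $\P(A)\ge e^{-p}$. Combine \eqref{eqn:interp}, Proposition \ref{prop:step}, \eqref{eqn:Rmoment} and Lemma \ref{lemma:U}. Since $\delta(s)\ge\max(\delta_0,\sqrt s)$,
$$\E_\Q U_{\delta_0}(\xi)-\frac1\pi\ll\int_0^1\frac{\eps\,ds}{s^{9/10}}+\int_0^{\delta_0^2}\frac{\eps\,ds}{\delta_0\sqrt s}+\int_{\delta_0^2}^1\frac{\eps^2\,ds}{s^{3/2}}\ll\eps.$$
As $A$ is arbitrary, each of the events $\pm(U_{\delta_0}(\xi)-1/\pi)>C\eps$ has probability less than $e^{-p}$.

By Theorem \ref{thm:repulsion} and \eqref{eqn:norm}, $R_{\delta_0}(\xi)\ll1$ with probability at least $1-2e^{-p}$. If $\eps_*$ is small enough, Proposition \ref{prop:roots} therefore applies outside an event of probability $4e^{-p}$, and we obtain
\begin{equation}\label{eqn:final}
\P\big(|\CZ(F)-T/\pi|>C\eps T\big)\le4e^{-\eps^2N}\qquad(0<\eps\le\eps_*).
\end{equation}
For $\eps<N^{-1/2}$ this bound is trivial.

Rescaling $\eps$ and using $\min(1,4x)\le2\sqrt x$, we get \eqref{eqn:main} for $\eps$ in any fixed bounded interval. For larger $\eps$ the event in \eqref{eqn:main} is empty, by \eqref{eqn:global}.

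Integrating \eqref{eqn:main} gives
\begin{equation}\label{eqn:L4}
\|\CZ(F)-\sqrt{2m}\|_{L^4(\P)}\ll\la/\sqrt N,
\end{equation}
which proves Corollary \ref{cor:var}. Since $\E\CZ(F)-\sqrt{2m}\ll\la/\sqrt N$, we may center \eqref{eqn:main} at $\E\CZ(F)$ after decreasing $c$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

\subsection{The exponent}
Let $h_\mu$ be as in \eqref{eqn:V}. Then $|h_\mu|\le1$, $h_{-\mu}=h_\mu$ and $\sum h_\mu=0$. For $|\tau|\le1/2$, let $\P_\tau$ be the gaussian law under which $\xi_{1,\mu}$ and $\xi_{2,\mu}$ have variance $1+\tau h_\mu$. Its density $q$ with respect to $\P$ satisfies
$$\E q^2=\prod_{\mu\in\CE}(1-\tau^2h_\mu^2)^{-1/2}\le e^{\tau^2\CV N}.$$
Under $\P_\tau$, the variables $f(t)$ and $f'(t)$ are independent, with variances $1$ and $1+\tau u(t)$, where
$$u(t)=\frac1N\sum_{\mu\in\CE}h_\mu\big(2\langle\hat\mu,\gamma'(t/T)\rangle^2-1\big).$$
The function $u$ has average $\CV$ over $[0,T]$, and $u^2\le\CV\le1$. We use the Kac--Rice formula and the bound $|\sqrt{1+x}-1-x/2|\le x^2/2$ for $|x|\le1$. They give
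$$\E_\tau\CZ(F)=\frac1\pi\int_0^T\sqrt{1+\tau u}\,dt,\qquad\Big|\frac{\E_\tau\CZ(F)}{\sqrt{2m}}-1-\frac{\tau\CV}2\Big|\le\frac{\tau^2\CV}2.$$
Take $\tau=\pm40\eps/\CV$ and $X=\pm(\CZ(F)-\sqrt{2m})$. Then $\E_\tau X\ge10\eps\sqrt{2m}\ge2\eps\la$, so
$$\eps\la\le\E\big[qX1_{X\ge\eps\la}\big]\le\|q\|_{L^2}\|X\|_{L^4}\,\P(X\ge\eps\la)^{1/4}.$$
By \eqref{eqn:L4}, $\P(X\ge\eps\la)\gg(\eps^2N)^2e^{-2\tau^2\CV N}$. This proves (a).

\subsection{Subgaussianity}
The following observation serves for both (b) and (d). Let $T$ be large. Suppose that a deterministic continuous function $h$ takes values of alternating sign and modulus at least $10$ at $M\ge1.27\,T/\pi-1$ points of $[0,T]$. Let $\tilde f$ be a random continuous function with $\E\tilde f(t)^2\le1$. By Markov's inequality, with probability at least $1/2$ we have $|\tilde f|\ge10$ at no more than $M/50$ of these points. In that case $h+\tilde f$ has at least $0.96M-1\ge1.2\,T/\pi$ sign changes. Hence
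\begin{equation}\label{eqn:signs}
\P\big(\CZ(h+\tilde f)\ge\sqrt{2m}+\la/25\big)\ge1/2.
\end{equation}

For (b), take $m=25^k$, so that $N=8k+4$. Let $v_1=\sqrt2\cos\theta_\mu$ with $\mu=\pm(5^k,0)$. By \eqref{eqn:theta}, $|\theta_\mu'|\ge0.9\sqrt2>1.27$. Condition on a value of $\xi_1$ with $|\xi_1|\ge10\sqrt N$. Then \eqref{eqn:signs} applies to $h=N^{-1/2}\xi_1v_1$ and $\tilde f=f_\xi-h$, at the points where $\theta_\mu\in\pi\Z$. So \eqref{eqn:main} implies
$$\P(|\xi_1|\ge10\sqrt N)\le4e^{-cN/625}$$
for all large $N\equiv4\pmod8$. Hence $\xi_1$ is subgaussian.

\subsection{Analyticity}
Let $x_j=2^{-j}$ for $j\ge5$. Let $\chi$ be a smooth function supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Our curve is the arc of unit length, starting at the origin, of the graph
$$y=x^2+\sum_{j\ge5}\psi_j(x),\qquad\psi_j(x)=\ell_j^{\,j}\,\chi\Big(\frac{x-x_j}{\ell_j}\Big)\sin\Big(\frac{x-x_j}{\ell_j^2}\Big).$$
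We have $\|\psi_j\|_{C^k}\ll_k\ell_j^{\,j-2k}$. If each $\ell_j$ is small enough, the supports are disjoint, and the curve is $C^\infty$ with positive curvature.

Fix $j$. Constants may now depend on $j$, and we assume that $\la$ is large and $N\ge2j+1$. Put $P=(x_j,x_j^2)$ and $h(x)=F(x,x^2)$. We claim that the linear map
$$L:\xi\mapsto\big(h(x_j),\dots,h^{(j)}(x_j),\partial_yF(P)\big)\in\R^{j+2}$$
has a right inverse of norm $\la^{O(1)}$.

Let $\partial_1$ and $\partial_2$ be the constant unit directions tangent and normal to the parabola at $P$. Let $\vartheta_\mu$ be the angle of $\mu$ in this frame. If $F(x)=\sum c_\mu e^{2\pi i\langle\mu,x-P\rangle}$, then
$$\partial_1^k\partial_2^lF(P)=(i\la)^{k+l}\sum_\mu c_\mu\cos^k\vartheta_\mu\sin^l\vartheta_\mu.$$
The functions $\cos^k\vartheta\sin^l\vartheta$ with $l\le1$ and $k+l\le j$ form a basis of the trigonometric polynomials of degree at most $j$. The angles $\vartheta_\mu$ are $\la^{-1}$-separated. By inverting a Vandermonde matrix on $2j+1$ of them and taking real parts, we can prescribe these $2j+1$ derivatives at a cost $\la^{O(1)}$ in norm.

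They determine all derivatives of order at most $j$, because $\partial_2^2F=-\la^2F-\partial_1^2F$. Moreover, $h^{(k)}(x_j)$ is a nonzero multiple of $\partial_1^kF(P)$ plus derivatives of lower order. Likewise, $\partial_yF(P)$ is a nonzero multiple of $\partial_2F(P)$ plus a multiple of $\partial_1F(P)$. Solving this triangular system proves the claim.

So the covariance of the gaussian vector $L\xi$ has its spectrum in $[\la^{-2b},\la^{2b}]$ for some $b=b(j)>0$. Its density is therefore at least $\la^{-O(1)}$ on the ball of radius $3\la^{-b}$. Put $\ell=\la^{-b-j-6}$. Using also \eqref{eqn:norm}, we find that with probability at least $\la^{-O(1)}$,
$$|h^{(k)}(x_j)|\le\ell^{j+1}\quad(0\le k\le j),\qquad\partial_yF(P)\ge\la^{-b},\qquad|\xi|\le\la.$$
On this event, all derivatives of $F$ of order at most $j+1$ are $O(\la^{j+2})$. Hence $h(x)\ll\la^{j+2}\ell^{j+1}$ for $|x-x_j|\le\ell$, and $\partial_yF\ge\la^{-b}/2$ within distance $O(\ell)$ of $P$.

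With $\ell_j=\ell$, it follows that $F(x,x^2+\psi_j(x))$ has the sign of $\psi_j(x)$ wherever $|\psi_j(x)|=\ell^j$. This produces $\gg1/\ell$ sign changes, so $\P(\CZ(F)\ge\la^2)\ge\la^{-O(1)}$.

Finally, let $m=m_j$ be the product of the first $k$ primes congruent to $1$ modulo $4$. Then $N=2^{k+2}$ and $\log\la\ll k\log k$. If $k$ is large in terms of $j$, then $\ell_j$ is as small as required and the probability above is at least $\exp(-\log^2N)$. This proves (c).

\subsection{Straight segments}
In the proof of \eqref{eqn:final}, the assumption that $\CC$ is not straight was used only through \eqref{eqn:restriction}. This gives the ``if'' part of (d).

Conversely, let $u$ be the direction of the segment. Let $D$ be the largest size of a set $\CE'\subset\CE$ on which $\langle\mu,u\rangle$ varies by at most $1/10$. Suppose that $D$ is bounded uniformly in $m$. Then the frequencies $\langle\mu,u\rangle$ split into $O(1)$ families that are $1$-separated. The usual $L^2$ bound for exponential sums with separated frequencies then gives \eqref{eqn:restriction}.

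So if \eqref{eqn:restriction} fails, then $D\to\infty$ along a sequence of $m$. For large $D$, every $\mu\in\CE'$ satisfies $|\langle\hat\mu,u\rangle|\ge0.9$, since otherwise $\CE'$ would lie in two arcs of bounded length. In particular $\CE'$ contains no pair $\pm\mu$. Define $a\in\R^N$ by
$$f_a(t)=\frac{20}D\sum_{\mu\in\CE'}\cos\big(2\pi\langle\mu,u\rangle t/T\big),\qquad\text{so that }|a|^2=200N/D.$$
Fix $\mu_0\in\CE'$, and consider the points where $2\pi\langle\mu_0,u\rangle t/T\in\pi\Z$. At these points $f_a$ alternates in sign and has modulus at least $20\cos(\pi/5)>10$.

By \eqref{eqn:signs}, the set $E=\{b\in\R^N:\CZ(f_b)\ge\sqrt{2m}+\la/25\}$ satisfies $\P(\xi+a\in E)\ge1/2$. On the other hand, Cauchy--Schwarz gives $\P(\xi+a\in E)^2\le e^{|a|^2}\P(\xi\in E)$. Hence
$$\P(\xi\in E)\ge\tfrac14e^{-200N/D}.$$
Since $N\ge D\to\infty$, this contradicts \eqref{eqn:main} with $\eps=1/25$, and (d) follows.

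\end{document}
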